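\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{step}{Step}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RHom}{\mathop{\bR\mathrm{Hom}}\nolimits}
\newcommand{\sRHom}{\mathop{\bR\mathcal{H}om}\nolimits}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
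\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\title{Derived embeddings for divisorial contractions\\ via root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bondal, Orlov and Kawamata predicted that each step of the minimal model program makes the derived category smaller, provided that singular varieties are regarded as stacks. We prove this, for perfect complexes, for all divisorial contractions of $\bQ$-factorial klt pairs with standard coefficients. The dimension, the fibers and the exceptional divisor are arbitrary. We also prove Kawamata's conjecture for divisorial contractions of smooth orbifolds with arbitrary stabilizers and normal exceptional divisor.
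\end{abstract}

\section{Introduction}

If $f\colon X\to Y$ is a birational morphism of smooth projective varieties, then $K_X\ge f^*K_Y$, and the pull-back embeds $D^b(Y)$ in $D^b(X)$. Bondal and Orlov \cite{BO} proposed that the steps of the minimal model program, which are divisorial contractions and flips, should give such embeddings as well.

These steps produce singular varieties. Kawamata observed that a singular variety should here be replaced by a Deligne--Mumford stack on which the relevant Weil divisors become Cartier (see \cite[\S 4]{Ksurvey}). The problem is then non-trivial even for a divisorial contraction, because $f$ does not in general lift to the stacks. For instance, let $X\to \bC^n/\mu_r$ be the blow-up of the origin, where $\mu_r$ acts by scalars and $n,r\ge 2$. It does not factor through $[\bC^n/\mu_r]$. The derived category of this stack embeds in $D^b(X)$ if $r\le n$, that is, if the discrepancy is non-negative, and the embedding goes the other way if $r\ge n$. The basic general result is the following.

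\begin{thm}[{\cite[Theorem 4.2]{Klog}}]\label{thm:toric}
Let $f\colon (X,B)\to (Y,f_*B)$ be a toric divisorial contraction of projective $\bQ$-factorial toric pairs with standard coefficients, and let $\cX,\cY$ be the associated smooth stacks. If $K_X+B\ge f^*(K_Y+f_*B)$, then there is a fully faithful functor $D^b(\cY)\to D^b(\cX)$.
\end{thm}

Kawamata's proof covers toroidal maps and rests on the cohomology of line bundles on toric stacks. Semiorthogonal decompositions are also known for stack-theoretic weighted blow-ups with regular centers \cite{Li}, where a morphism of stacks does exist. On the other hand, Zhang and Zhang \cite{ZZ} recently showed that an inequality of canonical divisors alone does not give an embedding, even for smooth projective threefolds.

Another way to compare derived categories is through tilting bundles. Van den Bergh \cite{VdB} constructs them for contractions with one-dimensional fibers. Toda and Uehara \cite{TU} treat two-dimensional fibers, assuming $\bR^2f_*\cL^{-1}=0$ for an ample globally generated line bundle $\cL$. For larger fibers their method needs further assumptions, including the vanishing of intermediate cohomology of negative line bundles. Our starting point is that, for a divisorial contraction, vanishing of this kind holds in a range that depends only on the discrepancy. That range turns out to be exactly what the embedding problem requires.

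To a $\bQ$-factorial klt pair $(X,B)$ with standard coefficients we attach, in \S\ref{subsec:stacks}, the smallest stack $\cX$ over $X$ with branch divisor $B$ on which all Weil divisors are Cartier. We call it the \emph{factorial stack} of $(X,B)$. For toric pairs it is the stack in Theorem \ref{thm:toric}. It is singular in general, so we use its category $\Perf(\cX)$ of perfect complexes. Our main result is:

\begin{thm}\label{thm:MMP}
Let $(X,B)$ be a $\bQ$-factorial klt pair of any dimension with standard coefficients. Let $f\colon X\to Y$ be a divisorial contraction with
$$K_X+B\ge f^*(K_Y+f_*B),$$
and let $\cX,\cY$ be the factorial stacks of $(X,B)$ and $(Y,f_*B)$. Then there is a fully faithful functor
$$\Phi\colon \Perf(\cY)\longrightarrow \Perf(\cX)$$
which takes vector bundles to vector bundles. If the inequality is strict, then $\Phi$ is not essentially surjective.
\end{thm}

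This applies to every divisorial contraction in the minimal model program for $(X,B)$. When $X$ is smooth, the same proof embeds the perfect complexes on the index one cover stack of $Y$ in $D^b(X)$ (Corollary \ref{cor:smooth}).

Factorial stacks have abelian stabilizers, but our method is not limited to these. The next theorem establishes new cases of Kawamata's conjecture for smooth stacks \cite[\S 4]{Ksurvey}.

\begin{thm}\label{thm:orbifold}
Let $\cX,\cY$ be smooth orbifolds with projective coarse spaces $X,Y$ and branch divisors $B,C$. Let $f\colon X\to Y$ be a divisorial contraction with $f_*B=C$ and $K_X+B\ge f^*(K_Y+C)$. Assume one of the following:
\begin{enumerate}
\item $\cY$ is the stack attached to finitely many $\bQ$-divisors on $Y$ as in \S\ref{subsec:stacks};
\item the reduced exceptional divisor in $\cX$ is normal.
\end{enumerate}
Then there is a fully faithful functor $\Phi\colon D^b(\cY)\to D^b(\cX)$. It is an equivalence if and only if $K_X+B=f^*(K_Y+C)$.
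\end{thm}

Both theorems follow from Theorem \ref{thm:main}. The functor is of the kind used by Kawamata \cite{Klog}: pull back to a stack lying over both $\cX$ and $\cY$, and push forward. The new point is the proof of full faithfulness, which needs no local model of $f$ and works even when this intermediate stack is not klt.

Our results fall short of the full prediction of Bondal, Orlov and Kawamata. We prove nothing about flips. We also leave open the case of Theorem \ref{thm:orbifold} in which both (i) and (ii) fail.

The plan is as follows. In \S\ref{sec:vanishing} we prove the vanishing theorem mentioned above. In \S\ref{sec:root} we give a criterion for a functor defined through a root stack to be fully faithful. In \S\ref{sec:main} we combine the two. Theorem \ref{thm:MMP} is proved in \S\ref{sec:MMP} and Theorem \ref{thm:orbifold} in \S\ref{sec:smooth}.

\paragraph{Notation and Conventions.}
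We work over $\bC$, and varieties are quasi-projective. A \emph{divisorial contraction} is a projective birational morphism of normal $\bQ$-factorial varieties whose exceptional locus $\Exc(f)$ is a prime divisor. The negative of this divisor is then $f$-ample \cite[Lemma 2.62]{KM}.

A divisor $B$ has \emph{standard coefficients} if $B=\sum_P(1-1/b_P)P$, where $P$ runs over the prime divisors and the $b_P$ are positive integers. A $\bQ$-divisor $D$ is \emph{$B$-integral} if its coefficient along each $P$ lies in $b_P^{-1}\bZ$. Its fractional part then satisfies $\{D\}\le B$.

An \emph{orbifold} is a normal integral separated Deligne--Mumford stack $\cX$ of finite type with trivial generic stabilizer and quasi-projective coarse space $\pi\colon\cX\to X$. It need not be smooth. Its \emph{branch divisor} $B$ is defined by $K_\cX=\pi^*(K_X+B)$ and has standard coefficients. Via $\pi^*$ we identify $B$-integral divisors on $X$ with Weil divisors on $\cX$. The functor $\pi_*$ is exact, and
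\begin{equation}\label{eq:floor}
\pi_*\cO_\cX(D)=\cO_X(\rd D).
\end{equation}
Every closed point $x\in X$ has an affine \'etale neighborhood over which $\cX=[\widehat X/G]$, where $\widehat X$ is affine and $G$ is the stabilizer at $x$, acting with a fixed point over $x$ \cite[Lemma 2.2.3]{AV}. On such a quotient every perfect complex is quasi-isomorphic to a bounded complex of vector bundles.

\section{Results on exceptional divisors}\label{sec:vanishing}

This section concerns varieties only. The first lemma is a form of the Kawamata--Viehweg vanishing theorem and of its local version, due to Koll\'ar \cite{Kollar}. We include the reduction to the standard statements.

\begin{lem}\label{lem:KV}
Let $(X,B)$ be a klt pair and $D$ a $\bQ$-Cartier $\bQ$-divisor with $\{D\}\le B$.
\begin{enumerate}
\item If $f\colon X\to Y$ is projective and birational and $D-(K_X+B)$ is $f$-nef, then $\bR^if_*\cO_X(\rd D)=0$ for $i>0$.
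\item The sheaf $\cO_X(\rd D)$ is Cohen--Macaulay.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D^\dag=K_X+B-D$. Since $0\le B-\{D\}\le B$ and $\rd B=0$, we have
\begin{equation}\label{eq:dagger}
\rd{D^\dag}=K_X-\rd D,\qquad \{D^\dag\}=B-\{D\}.
\end{equation}
So $D^\dag$ is also $\bQ$-Cartier with $\{D^\dag\}\le B$.

Suppose that $X$ is $\bQ$-factorial. Then $(X,B-\{D\})$ is klt, and
$$\rd D-(K_X+B-\{D\})=D-(K_X+B).$$
Hence (i) is \cite[Theorem 1-2-5, Remark 1-2-6]{KMM}. Assertion (ii) holds because the sheaf of a $\bQ$-Cartier Weil divisor on a klt variety is Cohen--Macaulay \cite[Corollary 5.25]{KM}.

In general, take a small projective $\bQ$-factorialization $q\colon\widetilde X\to X$ \cite[Corollary 1.4.3]{BCHM}. Since $q$ is small, $q^*D$ is the strict transform of $D$. The case just treated gives
$$\bR q_*\cO_{\widetilde X}(\rd{q^*D})=\cO_X(\rd D),\qquad
\bR q_*\cO_{\widetilde X}(\rd{q^*D^\dag})=\cO_X(\rd{D^\dag}).$$
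Applying the same case to $f\circ q$, we get (i). By Grothendieck duality and \eqref{eq:dagger},
$$\sRHom_X(\cO_X(\rd D),\omega_X)\cong \bR q_*\cO_{\widetilde X}(\rd{q^*D^\dag}).$$
The right hand side is a sheaf, which proves (ii).
\end{proof}

Now let $(X,B)$ and $(Y,C)$ be klt pairs with standard coefficients, and let $f\colon X\to Y$ be a projective birational morphism. Put
$$E=\sum_{P\subset\Exc(f)}\frac1{b_P}P,\qquad A=K_X+B-f^*(K_Y+C).$$
We impose the following conditions:
\begin{equation}\label{eq:setting}
\begin{aligned}
&f_*B=C,\qquad \Exc(f)=\operatorname{Supp}E,\qquad E\text{ is $\bQ$-Cartier},\\
&-E\text{ and }-(K_X+B)\text{ are $f$-nef}.
\end{aligned}
\end{equation}
We require neither that $X$ be $\bQ$-factorial nor that $E$ be irreducible, so these conditions survive \'etale base change on $Y$. The divisor $A$ is exceptional and $-A$ is $f$-nef. Hence $A\ge0$ by the negativity lemma \cite[Lemma 3.39]{KM}. Fix a rational number $a\ge0$ with $A\ge aE$.

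\begin{prop}\label{prop:vanishing}
Let $D$ be a $B$-integral divisor of the form $D=f^*D_Y+xE$, where $D_Y$ is a $\bQ$-Cartier $\bQ$-divisor and $x\in\bQ$. If $x<1+a$, then
$$\bR^if_*\cO_X(\rd D)=0\quad\text{for all }i>0.$$
\end{prop}

\begin{proof}
If $x\le0$, then $D-(K_X+B)$ is $f$-nef and Lemma \ref{lem:KV} (i) applies.

Suppose that $0<x<1+a$. The divisor $D_Y=f_*D$ is $C$-integral. Hence $D^\dag=K_X+B-D$ is $B$-integral and $D_Y^\dag=K_Y+C-D_Y$ is $C$-integral. They are related by
$$D^\dag=f^*D_Y^\dag+A-xE.$$
We claim that
\begin{equation}\label{eq:push}
\bR f_*\cO_X(\rd{D^\dag})=\cO_Y(\rd{D_Y^\dag}).
\end{equation}
The higher direct images vanish by Lemma \ref{lem:KV} (i), since $D^\dag-(K_X+B)=-D$ is $f$-nef. In degree zero, the left hand side is contained in the right hand side. Conversely, let $\varphi$ be a rational function with $\operatorname{div}\varphi+D_Y^\dag\ge0$ on an open subset of $Y$. Over that subset,
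$$\operatorname{div}\varphi+D^\dag\ge (a-x)E.$$
Along an exceptional prime divisor $P$, the coefficient of the left hand side lies in $b_P^{-1}\bZ$ and is greater than $-b_P^{-1}$. It is therefore non-negative, and \eqref{eq:push} follows.

By Lemma \ref{lem:KV} (ii) and \eqref{eq:dagger}, we have $\cO_X(\rd D)\cong\sRHom_X(\cO_X(\rd{D^\dag}),\omega_X)$. Grothendieck duality and \eqref{eq:push} now give
$$\bR f_*\cO_X(\rd D)\cong\sRHom_Y(\cO_Y(\rd{D_Y^\dag}),\omega_Y).$$
This is a sheaf, by Lemma \ref{lem:KV} (ii) applied to $(Y,C)$.
\end{proof}

\begin{rem}
If $\cL=\cO_X(f^*D_Y-cE)$ is a line bundle, then $\bR^if_*\cL^{-j}=0$ for all $i>0$ as soon as $jc<1+a$. For these contractions, the vanishing hypotheses of \cite{TU} can thus be verified numerically.
\end{rem}

\section{Root stacks}\label{sec:root}

Let $\cX$ be an orbifold, $\cE\subset\cX$ a reduced effective Cartier divisor and $e$ a positive integer. Denote by
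$$\rho\colon\cW\to\cX$$
the stack of $e$-th roots of $\cE$ \cite{Cadman}. Over an \'etale chart $\Spec S$ on which $\cE$ has equation $s$, it is
$$[\Spec (S[t]/(t^e-s))/\mu_e].$$
Thus $\cW$ is an orbifold with the same coarse space as $\cX$, and $\rho$ is faithfully flat. The equation $t=0$ defines a Cartier divisor $\cF$ with $\rho^*\cE=e\cF$. The group $\mu_e$ acts by automorphisms on every point of $\cF$, so every coherent sheaf on $\cF$ is the direct sum of its $\mu_e$-eigensheaves.

Sheaves on the above chart are $\bZ/e$-graded modules. From this one sees that every vector bundle on $\cW$ is, \'etale locally on $\cX$, a direct sum of line bundles $\cO_\cW(i\cF)$ with $0\le i<e$, and that
\begin{equation}\label{eq:rho}
\rho_*\cO_\cW(i\cF)=\cO_\cX\qquad(0\le i<e).
\end{equation}
The functor $\rho_*$ is exact and preserves vector bundles and perfect complexes. If $\mu_e$ acts trivially on $V|_\cF$ for a vector bundle $V$, then $V\cong\rho^*\rho_*V$.

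The filtration used in the next proof is the one behind the semiorthogonal decomposition of a root stack \cite{IU,BLS}. What matters here is that its quotients are direct summands of twists of $V|_\cF$.

\begin{lem}\label{lem:criterion}
Let $\nu\colon\cW\to\cY$ be a proper morphism to an orbifold. Suppose that the natural map
\begin{equation}\label{eq:range}
\cO_\cY\longrightarrow\bR\nu_*\cO_\cW(j\cF)
\end{equation}
is an isomorphism for $0\le j<e$. Then
$$\Phi=\rho_*\circ\bL\nu^*\colon\Perf(\cY)\to\Perf(\cX)$$
is fully faithful. If \eqref{eq:range} is an isomorphism for $j=e$ as well, then $\RHom_\cX(\cO_\cE,\Phi(Q))=0$ for all $Q\in\Perf(\cY)$.
\end{lem}

\begin{proof}
The hypothesis gives $\bR\nu_*\cO_\cF(j\cF)=0$ for $1\le j<e$. The derived dual of $\cO_\cF(-k\cF)$ on $\cW$ is $\cO_\cF((k+1)\cF)[-1]$. Hence the projection formula yields
\begin{equation}\label{eq:orth}
\bR\nu_*\sRHom_\cW\bigl(\bL\nu^*P\otimes^{\bL}\cO_\cF(-k\cF),\,\bL\nu^*Q\bigr)=0
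\end{equation}
for $P,Q\in\Perf(\cY)$ and $0\le k\le e-2$.

The map induced by $\Phi$ on morphisms is the composite
\begin{align*}
\RHom_\cY(P,Q)&\to\RHom_\cW(\bL\nu^*P,\bL\nu^*Q)\\
&\to\RHom_\cW(\rho^*\rho_*\bL\nu^*P,\bL\nu^*Q)\cong\RHom_\cX(\Phi(P),\Phi(Q)).
\end{align*}
The first arrow is an isomorphism by the case $j=0$ of \eqref{eq:range}. Let $T_P$ be the cone of $\rho^*\rho_*\bL\nu^*P\to\bL\nu^*P$. For the second arrow, it suffices to prove
\begin{equation}\label{eq:cone}
\bR\nu_*\sRHom_\cW(T_P,\bL\nu^*Q)=0.
\end{equation}
Both $\cW$ and $\cX$ lie over the coarse space $Y$ of $\cY$, and all the functors involved commute with \'etale base change on $Y$. So we may assume that $P$ is a bounded complex of vector bundles, and then that it is a single vector bundle.

Put $V=\nu^*P$, and write $V|_\cF=\bigoplus_{i=0}^{e-1}V_i$, where $\mu_e$ acts on $V_i$ as it does on $\cO_\cF(i\cF)$. Locally, $\rho^*\rho_*V\to V$ is a direct sum of inclusions $\cO_\cW\subset\cO_\cW(i\cF)$ with $0\le i<e$. Hence $T_P$ is a quotient sheaf of $V$, and it is killed by $I^{e-1}$, where $I=\cO_\cW(-\cF)$. The same local description shows that the natural surjection
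$$V\otimes\cO_\cF(-k\cF)\longrightarrow I^kT_P/I^{k+1}T_P$$
maps the direct summand $\bigoplus_{i>k}V_i\otimes\cO_\cF(-k\cF)$ isomorphically onto the target. Thus $T_P$ is filtered by direct summands of the sheaves $V\otimes\cO_\cF(-k\cF)$ with $0\le k\le e-2$. Now \eqref{eq:cone} follows from \eqref{eq:orth}.

Under the additional hypothesis, \eqref{eq:orth} holds for $k=e-1$ too. The sheaf $\rho^*\cO_\cE$ is filtered by the sheaves $\cO_\cF(-k\cF)$ with $0\le k\le e-1$. The last assertion follows by adjunction.
\end{proof}

\section{Main construction}\label{sec:main}

\subsection{Setting}\label{subsec:setting}

Let $\cX,\cY$ be orbifolds with coarse spaces $X,Y$ and branch divisors $B,C$, such that $(X,B)$ and $(Y,C)$ are klt. Let $f\colon X\to Y$ be a projective birational morphism satisfying \eqref{eq:setting}, and let $E$, $A$ and $a$ be as in \S\ref{sec:vanishing}. The divisor $E$ corresponds to the reduced exceptional divisor $\cE\subset\cX$. Throughout this section we work under the following assumption, which is verified in \S\ref{sec:MMP} and \S\ref{sec:smooth}.

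\begin{assum}\label{assum}
The divisor $\cE$ is Cartier. For some $e\ge1$, the stack $\cW$ of $e$-th roots of $\cE$ admits a morphism $\nu\colon\cW\to\cY$ which induces $f$ on coarse spaces.
\end{assum}

The morphism $\nu$ is proper, because $\cW$ is proper over $Y$ and $\cY$ is separated.

\begin{thm}\label{thm:main}
In this setting, the functor
$$\Phi=\rho_*\circ\bL\nu^*\colon\Perf(\cY)\to\Perf(\cX)$$
is fully faithful and takes vector bundles to vector bundles. If $a>0$, then $\cO_\cE$ is left orthogonal to its image.
\end{thm}

\subsection{Orientation}

By Lemma \ref{lem:criterion}, the theorem is a consequence of the following statement.

\begin{prop}\label{prop:main}
The natural map $\cO_\cY\to\bR\nu_*\cO_\cW(j\cF)$ is an isomorphism for all integers $j$ with $0\le j<e(1+a)$.
\end{prop}

Suppose for a moment that $A=aE$. Then $K_\cW=\nu^*K_\cY+(e(1+a)-1)\cF$. If $\cW$ were klt, the proposition would be the Kawamata--Viehweg vanishing theorem. However, $\cW$ is klt only if the pair $(\cX,(1-1/e)\cE)$ is, and this can fail (Example \ref{exa}).

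We therefore move the computation to $\cX$, which is klt. For line bundles on $\cY$ this leads to Proposition \ref{prop:vanishing}. To reduce to line bundles, we show that $\mu_e$ maps to the center of each stabilizer group of $\cY$.

\subsection{Proof of Proposition \ref{prop:main}}

The assertion is \'etale local on $Y$. Fix a closed point $y\in Y$. We may assume that $Y$ is affine and $\cY=[\widehat Y/G]$, where $\widehat Y$ is a normal affine variety and the finite group $G$ fixes a point $\hat y$ over $y$. Put
$$\widehat\cW=\cW\times_\cY\widehat Y,$$
and let $\widehat\cF\subset\widehat\cW$ be the preimage of $\cF$. Then $\widehat\cW\to\cW$ is a $G$-torsor, and $\widehat\cW\to\widehat Y$ is proper and birational. The image of $\widehat\cF$ has codimension at least two in the normal variety $\widehat Y$. Hence $\nu_*\cO_\cW(j\cF)=\cO_\cY$ for $j\ge0$, and it remains to show that
\begin{equation}\label{eq:goal}
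H^i(\widehat\cW,\cO(j\widehat\cF))=0\qquad(i>0,\ 0\le j<e(1+a)).
\end{equation}

\begin{step}
After shrinking $Y$, the group $\mu_e$ acts on the torsor $\widehat\cF\to\cF$ through a homomorphism $\chi$ from $\mu_e$ to the center of $G$.
\end{step}

If $y\notin f(\Exc(f))$, we may assume that $\cF$ is empty and take $\chi$ trivial. Suppose that $y\in f(\Exc(f))$. Then $f^{-1}(y)\subset\Exc(f)$, because $Y$ is normal.

Let $\hat w$ be a geometric point of $\widehat\cF$ over a point $w$ of $\cF$. The group $\mu_e\subset\operatorname{Aut}(w)$ acts on the fiber of the torsor over $w$, and this action commutes with that of $G$. So there is a homomorphism $\chi_{\hat w}\colon\mu_e\to G$ with
$$\zeta\cdot\hat w=\hat w\cdot\chi_{\hat w}(\zeta)\qquad(\zeta\in\mu_e).$$
Since $\mu_e$ is a constant subgroup of the inertia of $\cF$, the function $\hat w\mapsto\chi_{\hat w}$ is locally constant on $\widehat\cF$. It satisfies $\chi_{\hat w\cdot g}=g^{-1}\chi_{\hat w}\,g$ for $g\in G$.

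The fiber of $\widehat\cW\to\widehat Y$ over $\hat y$ is $G$-stable and set-theoretically contained in $\widehat\cF$. It is connected, by Zariski's connectedness theorem applied to the coarse space of $\widehat\cW$. Hence $\chi_{\hat w}$ takes a single value $\chi$ on this fiber, and $g^{-1}\chi g=\chi$ for all $g\in G$. The locus in $\widehat\cF$ where $\chi_{\hat w}\ne\chi$ is closed. Its image in $Y$ is closed and does not contain $y$. We replace $Y$ by an affine neighborhood of $y$ that avoids this image.

\begin{step}
Reduction to the case where $G$ is cyclic.
\end{step}

Put $H=\chi(\mu_e)$, $\cY'=[\widehat Y/H]$ and $\cW'=\cW\times_\cY\cY'$. The morphism $\cW'\to\cW$ is finite \'etale. By Step 1, $\mu_e$ acts trivially on its fibers over $\cF$. Therefore the locally free algebra defining $\cW'$ is the pull-back of its direct image under $\rho$. In other words,
$$\cW'=\cW\times_\cX\cX'$$
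for a finite morphism $\cX'\to\cX$. This morphism is \'etale because $\rho$ is faithfully flat. So $\cX'$ is an orbifold, the preimage $\cE'$ of $\cE$ is a reduced Cartier divisor, and $\cW'$ is the stack of $e$-th roots of $\cE'$.

Let $(X',B')$ and $(Y',C')$ be the pairs associated with $\cX'$ and $\cY'$. They are klt, since $\cX'$ and $\cY'$ are \'etale over $\cX$ and $\cY$. The morphism $\cW'\to\cY'$ induces a projective birational morphism $f'\colon X'\to Y'$. It is finite, hence an isomorphism, over $Y\setminus f(\Exc(f))$, and it contracts every component of $\cE'$. Thus its exceptional locus is the image of $\cE'$.

The divisors $K_{X'}+B'$, $K_{Y'}+C'$ and $E'$ are the pull-backs of $K_X+B$, $K_Y+C$ and $E$. Consequently $A'=K_{X'}+B'-f'^*(K_{Y'}+C')$ is the pull-back of $A$. In particular $A'$ is exceptional, so $f'_*B'=C'$, and $A'\ge aE'$. Hence all the conditions of \S\ref{subsec:setting} hold for $\cX'$ and $\cY'$, with the same $a$ and $e$. The stack $\widehat\cW$ has not changed. We may therefore assume that $G=H$ is cyclic.

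\begin{step}
The cyclic case.
\end{step}

Each character $\sigma$ of $G$ defines a torsion line bundle $N_\sigma$ on $\cY$, and
$$H^i(\widehat\cW,\cO(j\widehat\cF))=\bigoplus_\sigma H^i(\cW,\nu^*N_\sigma\otimes\cO_\cW(j\cF)).$$
Fix $\sigma$ and put $N=N_\sigma$. By Step 1, $\mu_e$ acts on $\nu^*N|_\cF$ by one and the same character on all components of $\cF$. Hence there are an integer $k$ with $j-e<k\le j$ and a line bundle $M$ on $\cX$ such that
$$\nu^*N\otimes\cO_\cW(k\cF)\cong\rho^*M.$$
By \eqref{eq:rho} and the projection formula,
$$\rho_*(\nu^*N\otimes\cO_\cW(j\cF))\cong M\otimes\rho_*\cO_\cW((j-k)\cF)\cong M.$$

Choose a non-zero rational section $u$ of $N$, and let $D_Y$ be its divisor, regarded as a $\bQ$-divisor on $Y$. Some power of $u$ is a rational function on $Y$. Therefore $D_Y$ is $\bQ$-Cartier, and the divisor of $\nu^*u$ is $f^*D_Y$. Since $\cF$ corresponds to $E/e$, the induced rational section of $M$ has divisor
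$$D=f^*D_Y+\frac keE.$$
This is a divisor on $\cX$, so it is $B$-integral. Moreover $k/e\le j/e<1+a$. As $Y$ is affine, \eqref{eq:floor} and Proposition \ref{prop:vanishing} give
$$H^i(\cX,M)=H^i(X,\cO_X(\rd D))=0\qquad(i>0).$$
This proves \eqref{eq:goal}, and with it Proposition \ref{prop:main} and Theorem \ref{thm:main}.\qed

\section{Divisorial contractions of klt pairs}\label{sec:MMP}

\subsection{Stacks attached to divisors}\label{subsec:stacks}

We recall a standard construction (cf.\ \cite{AH}). Let $D_1,\dots,D_r$ be $\bQ$-Cartier $\bQ$-divisors on a normal variety $Y$. For $m\in\bZ^r$ put $D(m)=\sum m_iD_i$, and define
$$Y\langle D_1,\dots,D_r\rangle=\Bigl[\Spec_Y\bigoplus_{m\in\bZ^r}\cO_Y(\rd{D(m)})\Big/\bG_m^r\Bigr].$$
Over an open set on which $\ell D_i=\operatorname{div}\varphi_i$ for all $i$, this is the quotient by $\mu_\ell^r$ of the normalization of $Y$ in the algebra $\bC(Y)[u_1,\dots,u_r]/(u_i^\ell-\varphi_i)$. Hence it is an orbifold with coarse space $Y$, on which every $D_i$ is Cartier. Its index $b_P$ along a prime divisor $P$ is the least common denominator of the coefficients of the $D_i$ along $P$. The stack $Y\langle K_Y\rangle$ is the \emph{index one cover stack} of $Y$.

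\begin{lem}\label{lem:universal}
Let $\cZ$ be an orbifold with coarse space $Z$, and $h\colon Z\to Y$ a dominant morphism. If every $h^*D_i$ is a Cartier divisor on $\cZ$, then $h$ lifts to a morphism $\cZ\to Y\langle D_1,\dots,D_r\rangle$.
\end{lem}

\begin{proof}
The relative spectrum of $\bigoplus_m\cO_\cZ(h^*D(m))$ is a $\bG_m^r$-torsor over $\cZ$. Pulling back rational functions takes local sections of $\cO_Y(\rd{D(m)})$ to sections of $\cO_\cZ(h^*D(m))$. This defines an equivariant morphism from the torsor to $\Spec_Y\bigoplus_m\cO_Y(\rd{D(m)})$.
\end{proof}

Let $(X,B)$ be a $\bQ$-factorial klt pair with standard coefficients. Since $X$ has rational singularities, the group of Weil divisors modulo Cartier divisors is finitely generated \cite[Lemma 1.1]{Kcrep}. Choose $D_1,\dots,D_r$ generating the group of $B$-integral divisors modulo Cartier divisors. The \emph{factorial stack} of $(X,B)$ is $X\langle D_1,\dots,D_r\rangle$. Its branch divisor is $B$, and every Weil divisor on it is Cartier.

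This stack does not depend on the choice of generators. Indeed, Lemma \ref{lem:universal} gives morphisms in both directions between the stacks for two choices. They are inverse to each other by the following fact \cite[Proposition A.1]{FMN}: for two morphisms from a normal Deligne--Mumford stack to a separated one, an isomorphism over a dense open substack extends uniquely.

\subsection{Main result}

\begin{prop}\label{prop:abelian}
Let $\cX,\cY$ be orbifolds with coarse spaces $X,Y$ and branch divisors $B,C$, with $(X,B)$ klt. Let $f\colon X\to Y$ be a divisorial contraction with $f_*B=C$ and $K_X+B\ge f^*(K_Y+C)$.
\begin{enumerate}
\item The pair $(Y,C)$ is klt, the conditions \eqref{eq:setting} hold, and $A=aE$ with $a\ge0$.
\item If $\cY=Y\langle D_1,\dots,D_r\rangle$ and every Weil divisor on $\cX$ is Cartier, then Assumption \ref{assum} holds.
\end{enumerate}
\end{prop}

\begin{proof}
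(i) Since $\Exc(f)$ is a prime divisor, $A=aE$ with $a\ge0$. The discrepancies of $(Y,C)$ are at least those of $(X,B)$, so $(Y,C)$ is klt. The divisor $-E$ is $f$-ample, and $-(K_X+B)$ is numerically equivalent to $-aE$ over $Y$.

(ii) The divisor $\cE$ is Cartier by hypothesis. Write $f^*D_i=\widetilde D_i+c_iE$, where $\widetilde D_i$ is the strict transform and $c_i\in\bQ$. Since $D_i$ is $C$-integral and $f_*B=C$, the divisor $\widetilde D_i$ is $B$-integral, hence Cartier on $\cX$. Choose $e\ge1$ such that all $ec_i$ are integers. On the stack $\cW$ of $e$-th roots of $\cE$, the divisor
$$f^*D_i=\rho^*\widetilde D_i+ec_i\cF$$
is Cartier. Lemma \ref{lem:universal} provides $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MMP}]
By Proposition \ref{prop:abelian}, Theorem \ref{thm:main} applies to the factorial stacks. If the inequality is strict, then $a>0$. The non-zero perfect complex $\cO_\cE$ is then left orthogonal to the image of $\Phi$, and so does not belong to it.
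\end{proof}

Taking $\cX=X$ and $\cY=Y\langle K_Y\rangle$ in Proposition \ref{prop:abelian}, we obtain:

\begin{cor}\label{cor:smooth}
Let $X$ be a smooth variety and $f\colon X\to Y$ a divisorial contraction with $K_X\ge f^*K_Y$. Then there is a fully faithful functor
$$\Perf(Y\langle K_Y\rangle)\to D^b(X).$$
\end{cor}

\begin{exa}\label{exa}
This example shows that the stack $\cW$ in Theorem \ref{thm:main} need not be klt. Let $n\ge6$, put $h=x_0^3x_2+x_1^4$, and let $g$ be a general form of degree $7$ in $x_0,\dots,x_n$. The group $\mu_3$ acts by scalars on $\widehat Y=\{h+g=0\}\subset\bC^{n+1}$. Put $\cY=[\widehat Y/\mu_3]$.

Let $X$ be the hypersurface $h+sg=0$ in the total space of $\cO_{\bP^n}(-3)$, where $s$ is the fiber coordinate. Contracting the zero section gives $f\colon X\to Y=\widehat Y/\mu_3$. The exceptional divisor is the Cartier divisor $E=\{s=h=0\}$, and by adjunction its discrepancy is $a=(n-6)/3$. The variety $X$ is smooth outside $\{s=g=0\}$. Along that locus it has a local equation $uv=h_0$, with $h_0\ne0$ independent of $u$ and $v$. So $X$ has canonical singularities, and Theorem \ref{thm:main} applies with $\cX=X$ and $e=3$. Here $\cW$ is the quotient by $\mu_3$ of the blow-up of $\widehat Y$ at the origin.

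At a general point of $\{s=x_0=x_1=0\}$, however, $\cW$ has the transversal singularity $x_0^3+x_1^4+t^3=0$. This singularity is not rational.
\end{exa}

\section{Smooth orbifolds}\label{sec:smooth}

In this section we verify Assumption \ref{assum} without any condition on the stabilizers of $\cY$, and then prove Theorem \ref{thm:orbifold}.

\begin{prop}\label{prop:normal}
In the situation of Proposition \ref{prop:abelian}, suppose that $\cX$ is smooth and $\cE$ is normal. Then Assumption \ref{assum} holds.
\end{prop}

\begin{proof}
The divisor $\cE$ is Cartier because $\cX$ is smooth. Let $e$ be a common multiple of the orders of the stabilizer groups of $\cY$. By the uniqueness statement recalled at the end of \S\ref{subsec:stacks}, it is enough to construct $\nu$ \'etale locally on $Y$. So let $\cY=[\widehat Y/G]$, where $|G|$ divides $e$.

Let $\widehat\cX$ and $\widehat\cW$ be the normalizations of $\cX$ and $\cW$ in the function field of $\widehat Y$. Since $f_*B=C$, the maps $\widehat Y\to Y$ and $\cX\to X$ have the same ramification index along every non-exceptional prime divisor. By Abhyankar's lemma and purity of the branch locus, $\widehat\cX\to\cX$ is a $G$-torsor over $\cX\setminus\cE$.

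Let $U$ be a small ball in a smooth chart of $\cX$, centered at a point of $\cE$. Let $s$ be a reduced equation of $\cE$ in $U$, and put $n=\dim U$. We claim that the Milnor fiber of $s$ is simply connected. This is clear if $\cE$ is smooth at the center. Otherwise, normality shows that the critical locus of $s$ has dimension $d\le n-3$. By the theorem of Kato and Matsumoto \cite{KaMa}, the Milnor fiber is $(n-d-2)$-connected, which proves the claim.

The Milnor fibration now shows that $s$ induces an isomorphism
$$\pi_1(U\setminus\{s=0\})\cong\pi_1(\bC^*)=\bZ.$$
The covering $t^e=s$ corresponds to the subgroup $e\bZ$. Since $|G|$ divides $e$, the torsor $\widehat\cX$ becomes trivial on this covering. The hypersurface $t^e=s$ over $U$ is normal, so $\widehat\cW$ restricts over it to a disjoint union of copies of it. Thus $\widehat\cW\to\cW$ is a $G$-torsor. As $\widehat Y$ is finite over $Y$, there is an equivariant morphism $\widehat\cW\to\widehat Y$ over $f$. These data define $\nu\colon\cW\to[\widehat Y/G]$.
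\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
On a smooth orbifold, Weil divisors are Cartier and $\Perf=D^b$. By Proposition \ref{prop:abelian} in case (i), and by Proposition \ref{prop:normal} in case (ii), Theorem \ref{thm:main} applies. So $\Phi$ is fully faithful, and it is not essentially surjective if $a>0$.

Suppose that $a=0$. We use the Serre functor argument of \cite{BKR}. A rational form of top degree has the same divisor as a section of $\nu^*\omega_\cY$ and as a section of $\rho^*\omega_\cX$. These line bundles are therefore isomorphic, and
$$\Phi(P\otimes\omega_\cY)\cong\Phi(P)\otimes\omega_\cX.$$
Hence the image $\mathcal I$ of $\Phi$ is invariant under the Serre functor of $D^b(\cX)$ and its inverse. It is admissible, because $D^b(\cY)$ is smooth and proper \cite{BLS}. By Serre duality, its left and right orthogonals are the same subcategory $\cK$. Thus
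$$D^b(\cX)=\mathcal I\oplus\cK.$$

The category $\mathcal I$ contains the structure sheaves of all closed points in a dense open subset of $\cX$. So every object of $\cK$ is supported in a proper closed subset. No non-zero direct summand of a vector bundle has such support, and hence all vector bundles lie in $\mathcal I$. Finally, every coherent sheaf on $\cX$ is a quotient of a vector bundle \cite[Theorem 4.4, Proposition 5.1]{Kresch}. An object orthogonal to all vector bundles is therefore zero, and $\cK=0$.
\end{proof}

Since $\Phi$ preserves vector bundles, we also obtain tilting generators with no bound on the fiber dimension.

\begin{cor}
In Theorem \ref{thm:orbifold}, suppose that $K_X+B=f^*(K_Y+C)$. If a vector bundle $V$ on $\cY$ is a tilting generator, then $\Phi(V)$ is a vector bundle on $\cX$ which is a tilting generator with the same endomorphism algebra.
\end{cor}

\end{document}
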